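# A short proof of the limit theorem for F-signature functions of diagonal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caminata, Shideler, Tucker and Zerman proved that the F-signature function of the pair defined by a diagonal hypersurface converges as $p\to\infty$, together with its one-sided derivatives, to an explicit piecewise polynomial. We give a short proof using only Jordan normal form and the binomial series. It estimates slopes directly, so one inequality gives both convergence statements at every point, endpoints included.

## 1. Introduction

Fix integers $n\ge2$ and $d_1,\dots,d_n\ge2$, and put
$$f=x_1^{d_1}+\dots+x_n^{d_n},\qquad d=d_1\cdots d_n .$$
For a prime $p$, let $K=\mathbb F_p$ and $A=K[x_1,\dots,x_n]$. For a power $q$ of $p$ and an integer $0\le c\le q$, set
$$\phi_p(c/q)=q^{-n}\dim_K A/(x_1^q,\dots,x_n^q,f^c).$$
Power series give the same quotients. The value depends only on $c/q$, because $A$ is free of rank $p^n$ over its subring of $p$-th powers.

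The function $\phi_p$ extends to a continuous concave function on $[0,1]$, and $1-\phi_p$ is the F-signature function of the pair. The derivatives $\partial_+\phi_p(0)$ and $\partial_-\phi_p(1)$ are the Hilbert–Kunz multiplicity and the F-signature of $A/(f)$ at the origin [BST].

Write $u_+=\max(u,0)$. For $t\in[0,1]$ and integers $\lambda\ge0$, define
$$C_\lambda(t)=\sum_{\epsilon_0,\dots,\epsilon_n=\pm1}\epsilon_0\cdots\epsilon_n\Big(\epsilon_0t+\frac{\epsilon_1}{d_1}+\dots+\frac{\epsilon_n}{d_n}-2\lambda\Big)_+^{\,n},$$
$$\phi(t)=\frac{d}{2^n\,n!}\Big(C_0(t)+2\sum_{\lambda\ge1}C_\lambda(t)\Big).$$
Only finitely many $C_\lambda$ are nonzero, so $\phi$ is piecewise polynomial. It is continuously differentiable because $n\ge2$. Also $\phi(0)=0$, since at $t=0$ the terms with $\epsilon_0=\pm1$ cancel.

**Theorem.** *There is a constant $L$, depending only on $d_1,\dots,d_n$, such that for all primes $p\ge\max d_i$ and all $t,t'\in[0,1]$,*
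$$\big|(\phi_p-\phi)(t)-(\phi_p-\phi)(t')\big|\le \frac Lp\,|t-t'|.\tag{1}$$
*Consequently, for all $t\in[0,1]$,*
$$|\phi_p(t)-\phi(t)|\le \frac Lp\qquad\text{and}\qquad|\partial_\pm\phi_p(t)-\phi'(t)|\le \frac Lp,$$
*where at $0$ and $1$ the derivative is taken from inside the interval.*

This contains all of Theorem A of Caminata, Shideler, Tucker and Zerman [CSTZ], which states that $\phi_p\to\phi$ uniformly and $\partial_\pm\phi_p\to\partial_\pm\phi$ pointwise. They also assume $n\ge2$; for $n=1$, both functions equal $\min(1,d_1t)$. Their separate results on Fermat hypersurfaces for fixed $p$ are not treated here.

### Previous proofs

Gessel and Monsky [GM] found the limit of $\partial_+\phi_p(0)$, using a length formula of Han and Monsky [HM, Theorem 2.20]. I know of two proofs of convergence on the whole interval.

* The proof in [CSTZ, §3], which goes back to Shideler's thesis [S], also quotes the Han–Monsky formula. It first obtains convergence of the functions, using a Lipschitz bound from [BST] and the Arzelà–Ascoli theorem. The derivatives then need an estimate for colon ideals, a convexity lemma and a second asymptotic computation. Further arguments handle the break points of $\phi$ and, by a reduction to $n-1$ variables, the two endpoints.
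* Meng [M, Theorem 6.6, Corollary 6.8, Remark 6.9] recovers the convergence statements from a much more general theory. He develops multivariate $h$-functions and a Riemann–Stieltjes integral formula for them. He then analyses the kernel attached to a sum of two variables, and proves that the integral commutes with differentiation and with $p\to\infty$.

### What is new

The contribution is the proof, which treats slopes first. A chord slope of $\phi_p$ counts the Jordan blocks of $f$ longer than a given length, and this count is monotone under surjections. Thus the slopes at *every* scale $1/q$ lie between two numbers computed at scale $1/p$ (Lemma 1). These two numbers are counts of monomials (Lemma 2), and one binomial expansion shows that both equal $\phi'+O(1/p)$.

No limit has to be exchanged with a derivative, and no point of $[0,1]$ needs separate treatment. The Han–Monsky formula is not assumed: the version we need is proved in full in §3.

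Several ingredients have precedents.

* The block counts appear in [HM] and [O].
* The case $c=0$ of Lemma 1 is [GM, Lemma 1.2], and the binomial expansion follows [GM, §2].
* Lemma 2 is a form of the Han–Monsky formula. Tensoring with a two-dimensional block is a classical device for the cyclic group of order $p$; see [A]. That short blocks are centred is also a case of [KMRR, Theorem 1.8(1)].
* Errors of order $1/p$ already occur in [GM] for $t=0$, and within the proof in [CSTZ] for interior points.

## 2. Trapping the slopes

A *module* will mean a finite-dimensional $K[T]$-module on which $T$ is nilpotent. It is a direct sum of *blocks* $K[T]/(T^m)$, where $m$ is the *length* of the block. For $a\ge0$, put
$$b_a(M)=\dim_K T^aM/T^{a+1}M=\#\{\text{blocks of $M$ of length}>a\}.$$
A surjection $M\to N$ maps $T^aM/T^{a+1}M$ onto $T^aN/T^{a+1}N$. Hence
$$b_a(M)\ge b_a(N)\quad\text{whenever $N$ is a quotient of $M$.}\tag{2}$$

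Let $T$ act on quotients of $A$ as multiplication by $f$. For $0\le c<q$, the slope of the chord of $\phi_p$ over $[c/q,(c+1)/q]$ is
$$S(c,q):=q\Big(\phi_p\big(\tfrac{c+1}q\big)-\phi_p\big(\tfrac cq\big)\Big)=q^{1-n}\,b_c\big(A/(x_1^q,\dots,x_n^q)\big).\tag{3}$$

For a tuple $k=(k_1,\dots,k_n)$ of positive integers, let
$$M_k=K[y_1,\dots,y_n]/(y_1^{k_1},\dots,y_n^{k_n}),\qquad T=y_1+\dots+y_n .$$
From now on $p\ge\max d_i$. Define tuples $k^-$ and $k^+$ by $k_i^-=\lfloor p/d_i\rfloor$ and $k_i^+=\lceil p/d_i\rceil$. Their entries lie between $1$ and $p$.

**Lemma 1.** *Let $Q\ge1$ be a power of $p$, let $q=pQ$ and $0\le c<q$, and put $a=\lfloor c/Q\rfloor$. Then*
$$d\,p^{1-n}\,b_a(M_{k^-})\le S(c,q)\le d\,p^{1-n}\,b_a(M_{k^+}).$$

*Proof.* Put $y_i=x_i^{d_iQ}$, so that $y_1+\dots+y_n=f^Q$. Consider the tower of polynomial rings
$$\begin{aligned}
K[y_1,\dots,y_n]=K[y_1,\dots,y_{n-1},f^Q]
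&\subseteq K[y_1,\dots,y_{n-1},f]\\
&\subseteq K[x_1^{d_1},\dots,x_{n-1}^{d_{n-1}},f]=K[x_1^{d_1},\dots,x_n^{d_n}]\\
&\subseteq A.
\end{aligned}$$
Each step adjoins roots of variables, and so is a free extension. The first has basis $1,f,\dots,f^{Q-1}$. The other two have ranks $Q^{n-1}$ and $d$.

Thus $A$ has a basis over $K[y_1,\dots,y_n]$ of the form $\{gf^r: g\in G,\ 0\le r<Q\}$, where $|G|=dQ^{n-1}$. Therefore
$$N_k:=A/(y_1^{k_1},\dots,y_n^{k_n})=\bigoplus_{g\in G}\ \bigoplus_{r=0}^{Q-1}gf^r M_k ,$$
and each summand is a copy of $M_k$.

Decompose $M_k$ into blocks for its operator $f^Q$. A block with basis $v,f^Qv,\dots,f^{(m-1)Q}v$ gives, for each $g\in G$, a block of $N_k$ for the operator $f$, with basis
$$gv,\ fgv,\ \dots,\ f^{mQ-1}gv .$$
Together these vectors form a basis of $N_k$. So each block of $M_k$ of length $m$ gives $dQ^{n-1}$ blocks of $N_k$ of length $mQ$. Since $mQ>c$ if and only if $m>a$,
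$$b_c(N_k)=dQ^{n-1}\,b_a(M_k).$$

Finally, $d_iQk_i^-\le q\le d_iQk_i^+$, so there are surjections
$$N_{k^+}\twoheadrightarrow A/(x_1^q,\dots,x_n^q)\twoheadrightarrow N_{k^-}.$$
Apply (2) and (3). ∎

## 3. Counting the blocks

Put $\sigma=\sum_i(k_i-1)$. Give each nonzero monomial of degree $j$ in $M_k$ the *weight* $2j-\sigma$.

**Lemma 2.** *If $1\le k_i\le p$ for all $i$ and $0\le a<p$, then $b_a(M_k)$ is the number of nonzero monomials in $M_k$ whose weight is congruent to $a$ or $a+1$ modulo $2p$.*

*Proof.* We work with modules graded by integer weights, where $T$ raises weight by $2$. On a tensor product over $K$, weights add and $T$ acts as $T\otimes1+1\otimes T$. By graded Jordan normal form, every such module is a direct sum of graded blocks, which are unique up to isomorphism and order.

Let $V_m$ be the block of length $m$ with weights $1-m,3-m,\dots,m-1$, and let $V_0=0$. Then $M_k=V_{k_1}\otimes\dots\otimes V_{k_n}$. Call a graded module *balanced* if each of its blocks either is one of $V_1,\dots,V_{p-1}$, or has length $p$ and arbitrary lowest weight.

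*Step 1: $M_k$ is balanced.* For $1\le m\le p$, the substitution $y=T-z$ gives
$$V_2\otimes V_m=K[z,y]/(z^2,y^m)=K[z,T]/(z^2,\ T^m-mT^{m-1}z).$$
As a $K[T]$-module, this has generators $1$ and $z$, of weights $-m$ and $2-m$, and defining relations
$$T^{m-1}(T-mz)=0,\qquad T^mz=0 .$$
If $m=p$, it is a sum of two blocks of length $p$. If $m<p$, we may use the generators $1$ and $v=T-mz$ instead. The relations become $T^{m-1}v=0$ and $T^{m+1}\cdot1=0$, so
$$V_2\otimes V_m\cong V_{m+1}\oplus V_{m-1}\qquad(1\le m<p).\tag{4}$$

Hence tensoring with $V_2$ preserves balanced modules, and so $V_2^{\otimes\sigma}$ is balanced. By (4) and induction, $V_m$ is a direct summand of $V_2^{\otimes(m-1)}$ for $1\le m\le p$. Thus $M_k$ is a direct summand of $V_2^{\otimes\sigma}$, and is balanced too.

*Step 2: count block by block.* It suffices to show that a block of a balanced module has exactly one weight congruent to $a$ or $a+1$ modulo $2p$ if its length exceeds $a$, and none otherwise.

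The weights of a block of length $p$ represent each residue of one parity modulo $2p$ exactly once. So exactly one is congruent to $a$ or $a+1$, and indeed $p>a$.

For $V_m$ with $m<p$, the weights lie in $(-p,p)$, while $a$ and $a+1$ lie in $[0,p]$. So congruence means equality. The weights run in steps of $2$ from $1-m\le0$ to $m-1$. Exactly one lies in $\{a,a+1\}$ if $m-1\ge a$, and none does otherwise. ∎

## 4. Proof of the theorem

All implied constants depend only on $d_1,\dots,d_n$. For $u\in\mathbb R$, define
$$\rho(u)=\frac{d}{2^{n-1}(n-1)!}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\Big(u+\sum_i\frac{\epsilon_i}{d_i}\Big)_+^{\,n-1}.$$

**Counting monomials.** Let $k$ be $k^-$ or $k^+$, and let $h(w)$ be the number of nonzero monomials of weight $w$ in $M_k$. By the binomial series,
$$\sum_w h(w)X^w=\prod_{i=1}^n\frac{X^{-k_i}-X^{k_i}}{X^{-1}-X}
=\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\sum_{j\ge0}\binom{j+n-1}{n-1}X^{\,2j+n-\sum_i\epsilon_ik_i}.$$
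Suppose that $w\equiv\sigma\pmod 2$ and $|w-pu|\le1$, where $|u|\le 2n+1$. For a given $\epsilon$, the exponent equals $w$ when $j$ is the integer
$$j=\frac12\Big(w-n+\sum_i\epsilon_ik_i\Big)=\frac p2\Big(u+\sum_i\frac{\epsilon_i}{d_i}\Big)+O(1).$$
The coefficient of $X^w$ in the inner sum is $\binom{j+n-1}{n-1}$ if $j\ge0$, and is $0$ otherwise. In both cases it equals $j_+^{\,n-1}/(n-1)!+O(p^{n-2})$. Since $s\mapsto s_+^{\,n-1}$ is Lipschitz on bounded intervals, we obtain
$$d\,p^{1-n}\,h(w)=\rho(u)+O(1/p).\tag{5}$$
The product formula shows that $h(-w)=h(w)$. Letting $p\to\infty$ in (5) therefore gives $\rho(-u)=\rho(u)$ for $|u|\le2n+1$.

**Identifying $\phi'$.** On $[0,1]$ we have $C_\lambda=0$ for $\lambda>n$. For $0\le\lambda\le n$, termwise differentiation gives
$$\frac{d}{2^n\,n!}\,C_\lambda'(t)=\frac{\rho(t-2\lambda)+\rho(-t-2\lambda)}2=\frac{\rho(t-2\lambda)+\rho(t+2\lambda)}2 .$$
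Hence
$$\phi'(t)=\sum_{|\lambda|\le n}\rho(t+2\lambda).\tag{6}$$

Let $0\le a<p$ and $t\in[a/p,(a+1)/p]$. Let $w$ be whichever of $a$ and $a+1$ has the parity of $\sigma$, so that $|w-pt|\le1$. All weights of $M_k$ have this parity and have absolute value at most $\sigma<np$. Lemma 2, (5) and (6) now give
$$d\,p^{1-n}\,b_a(M_k)=\sum_{|\lambda|\le n}d\,p^{1-n}\,h(w+2p\lambda)=\phi'(t)+O(1/p)\tag{7}$$
for both $k=k^-$ and $k=k^+$.

**Conclusion.** Take $q,c,a$ as in Lemma 1. The interval $I=[c/q,(c+1)/q]$ lies in $[a/p,(a+1)/p]$. By Lemma 1 and (7), there is a constant $L$, independent of $p$, $q$ and $c$, such that
$$|S(c,q)-\phi'(t)|\le L/p\qquad\text{for all }t\in I .$$
Integrating over $I$ gives (1) for the two endpoints of $I$. Adding over consecutive intervals gives (1) for all $t,t'\in[0,1]$ whose denominators are powers of $p$. By continuity, (1) holds everywhere.

Taking $t'=0$ gives $|\phi_p(t)-\phi(t)|\le L/p$. Dividing (1) by $|t-t'|$ and letting $t'\to t$ from either side gives $|\partial_\pm\phi_p(t)-\phi'(t)|\le L/p$. ∎

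The proof does not depend on the continuity and concavity recalled in §1. Inequality (1) on the dense set itself provides the continuous extension of $\phi_p$. The slopes (3) are nonincreasing in $c$, so this extension is concave and has one-sided derivatives.

## 5. Two examples

**The order $1/p$ in (1) cannot be improved in general.** Take $f=x_1^2+x_2^3$, $p\equiv5\pmod 6$ and $a=(5p-1)/6$. A monomial $x_1^{2i}x_2^{3j}$ outside $(x_1^p,x_2^p)$ has
$$i+j\le\frac{p-1}2+\frac{p-2}3=a-1 .$$
So $f^a\in(x_1^p,x_2^p)$, and $\phi_p=1$ on $[a/p,1]$. Thus $\partial_+\phi_p(a/p)=0$, whereas (6) gives $\phi'(a/p)=3(5/6-a/p)=1/(2p)$.

**The Fermat hypersurface of degree $D$ in $D+1$ variables.** By the theorem and (6), its F-signature tends to $\phi'(1)=2\rho(-1)$. Only the term with all $\epsilon_i=1$ contributes to $\rho(-1)$. The limit is therefore
$$2\cdot\frac{D^{D+1}}{2^D\,D!}\cdot\frac1{D^{D}}=\frac1{2^{D-1}(D-1)!},$$
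which is the value found in [CSTZ, §6].
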